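# Almost all flat manifolds are $R_\infty$-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the proportion of $R_\infty$-manifolds among the closed flat manifolds of dimension $n$ tends to one. For large $n$, the exceptions make up a proportion of at most $2^{-n^2/30}$.

## 1. Introduction

In this article we show that almost every closed flat manifold has the $R_\infty$-property. Our starting point is the sufficient condition for this property established by Hiss and Lutowski [HL1, HL2].

### 1.1. Motivation, the question, and the main result

An automorphism $\varphi$ of a group $\Gamma$ defines an action $x\mapsto gx\varphi(g)^{-1}$ of $\Gamma$ on itself. The number of orbits is the *Reidemeister number* $R(\varphi)$. If $\varphi$ is induced by a homeomorphism of a closed manifold, these orbits index the fixed point classes of Nielsen theory. The manifold is an *$R_\infty$-manifold* if $R(\varphi)=\infty$ for all its homeomorphisms.

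By Bieberbach's theorems, the closed flat $n$-manifolds, taken up to homeomorphism, correspond to the isomorphism classes of torsion free crystallographic groups of dimension $n$. There are finitely many. Dekimpe, De Rock and Penninckx [DDP] began the study of which of them are $R_\infty$-manifolds, and reduced the following criterion to a conjecture on finite groups. Lutowski and Szczepański [LS] settled the solvable case, and Hiss and Lutowski the general one.

**Theorem 1.1.1** ([HL1, HL2]). *Suppose that the rational holonomy representation of a closed flat manifold has a non-trivial, $\mathbb R$-irreducible constituent of odd degree and multiplicity one, whose image is not conjugate to that of another constituent. Then the manifold is an $R_\infty$-manifold.*

This leaves open whether the $R_\infty$-property is the rule or the exception. Systematic results are available in small dimensions [DDP, DP, DKT], but flat manifolds have been classified only up to dimension six [CS]. We answer the question without any hypothesis on the holonomy.

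**Theorem 1.1.2.** *For all sufficiently large $n$, the proportion of $R_\infty$-manifolds among the closed flat $n$-manifolds is at least $1-2^{-n^2/30}$.*

The theorem follows by comparing two counts.

**Theorem 1.1.3.** (a) *Up to isomorphism, at most $2^{2n^2/3+o(n^2)}$ crystallographic groups of dimension $n$ have an automorphism with finite Reidemeister number.*

(b) *For large $n$, there are at least $2^{0.7001n^2}$ closed flat $n$-manifolds.*

**Corollary 1.1.4.** *For large $n$, a proportion of at most $2^{-n^2/30}$ of the crystallographic groups of dimension $n$ have an automorphism with finite Reidemeister number. The same bound holds for the proportion of closed flat $n$-manifolds admitting an Anosov diffeomorphism.*

We do not claim that the constants are optimal. However, $2/3$ cannot be replaced by a number below $9/16$; see Remark 6.2.2.

Earlier counts are too weak for this comparison. Buser's general upper bound [Bu] is doubly exponential in $n^2$. Schwarzenberger [Sc] constructed $2^{n^2-o(n^2)}$ crystallographic groups, but without the condition of being torsion free. The real Bott manifolds [CMO] supply $2^{n^2/2-o(n^2)}$ flat manifolds.

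### 1.2. Two methods

The first is an *approximation method*. Information that can be recorded in $o(n^2)$ bits does not affect our count. We show that, given such information, a crystallographic group is described by a subgroup of a finite abelian group, a lattice and a cohomology class. The closest model for this is the enumeration of subgroups of symmetric groups by Pyber [Py] and by Roney-Dougal and Tracey [RT]. The idea of confining an object by a short fingerprint comes from the container method [BMS].

The second is a *symmetry method*. The abelian group has too many subgroups only if a certain normal subgroup of the holonomy group has many one-dimensional constituents of multiplicity one. By the eigenvalue one argument of [DDP], an automorphism with finite Reidemeister number permutes these lines in cycles of length at least three. This symmetry brings the exponent down to $2/3$.

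We use several consequences of the classification of finite simple groups, listed in Subsection 2.2. We do not use Theorem 1.1.1.

### 1.3. Survey of the paper

Section 2 contains preparatory material. Sections 3 and 4 provide the tools on finite groups and on integral representations. In Section 5 we reduce Theorem 1.1.3(a) to a weighted count of subgroups of a finite group. Section 6 carries out this count and constructs the manifolds for Theorem 1.1.3(b).

## 2. Notation and preliminaries

### 2.1. Numbers

Logarithms are to base $2$, and implied constants are absolute. In asymptotic statements the parameters $n$ and $m$ are assumed to be large.

### 2.2. Groups

We write $X'$ for the derived subgroup of $X$ and $X^{ab}=X/X'$. For abelian $A$ put $r_2(A)=\dim_{\mathbb F_2}A/2A$. If $X$ is finite, $F(X)$, $E(X)$ and $F^*(X)$ denote its Fitting subgroup, layer and generalized Fitting subgroup, and $\ell(X)$ its composition length.

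For $Y$ subnormal in $X$ put $\ell(X:Y)=\ell(X)-\ell(Y)$. This number does not increase when both groups are mapped to a quotient of $X$, or intersected with a subnormal subgroup of $X$. If $\ell(X:Y)=s$, then $X$ is generated by $Y$ and $2s$ elements, by (F2) below. There are at most $|X|^s$ such subgroups $Y$, since a maximal normal subgroup is the kernel of an irreducible character.

We use the following known results.

**(F1)** The order of a finite subgroup of $\mathrm{GL}_n(\mathbb Q)$ divides Minkowski's number $\mu(n)$. Its prime divisors are at most $n+1$, and $\log\mu(n)=O(n\log n)$. A finite $p$-subgroup embeds in $C_p\wr S_{\lfloor n/(p-1)\rfloor}$; see [Se, §1]. By [KP], its abelian sections therefore have order at most $p^{n/(p-1)}$.

**(F2)** There are at most two simple groups of any given order. Let $S$ be non-abelian simple. Its Schur multiplier is $2$-generated, and $|\mathrm{Out}(S)|\le\log|S|$; see [GPRV, §2] for the latter. It is generated by an involution and an element of odd prime order [Ki], hence by two conjugates of that element. It also has a set of at most seven generators with respect to which its diameter is $O(\log|S|)$ [BKL].

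**(F3)** A primitive permutation group of degree $b$ has composition length at most $\frac83\log b$ [GPRV]. A transitive group of degree at least $2$ contains a fixed point free element of prime power order [FKS].

**(F4)** There are $2^{O(\log^3q)}$ groups of order at most $q$ [Py].

### 2.3. Modules

Let $V$ be a finite dimensional $\mathbb QX$-module, with $X$ finite. We equip $V$ with an invariant scalar product. Its *constituents* are its irreducible submodules, and its *components* are its homogeneous components. An *$X$-lattice in $V$* is an invariant lattice $L$ of full rank. We write $L^X$ for the invariants and $L_X$ for the coinvariants. If $V^X=0$, then $H^1(X,L)\cong(V/L)^X$, and this finite group is dual to $(L^*)_X$.

The *Voronoi norm* of $L$ is the $X$-invariant norm on $\mathbb R\otimes V$ whose unit ball is the Voronoi cell. This ball has volume $\operatorname{covol}L$. Every point lies within distance $1$ of $L$, non-zero vectors of $L$ have norm at least $2$, and $L$ is generated by its vectors of norm $2$.

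**Lemma 2.3.1.** *If $V\neq0$, there are at most $1+\log\dim V$ elements of $X$ whose common fixed space is $V^X$.*

*Proof.* We may assume $V^X=0$. Let $\pi$ be the orthogonal projection onto a subspace $U$. The mean of $\operatorname{tr}(\pi g)$ over $g\in X$ is zero. An element with $\operatorname{tr}(\pi g)\le0$ fixes a subspace of $U$ of at most half the dimension. Iterate. ∎

Let $A$ be a finite module over $\mathbb Z$ or $\mathbb F_2[\xi]$. For a maximal ideal $\mathfrak p$ with residue field of order $q_{\mathfrak p}$, let $\lambda_{\mathfrak p,i}$ be the dimension of $\mathfrak p^{i-1}A/\mathfrak p^iA$ over that field. Then $\log|A|=\sum\lambda_{\mathfrak p,i}\log q_{\mathfrak p}$. Define $\|A\|\ge0$ by
$$\|A\|^2=\sum\lambda_{\mathfrak p,i}^2\log q_{\mathfrak p}=\log|\mathrm{End}(A)|.$$
We have $\|A\|\le\log|A|$, and $\|A\|^2\le d\log|A|$ if $A$ has $d$ generators. For a submodule $B$, left exactness of $\mathrm{Hom}$ and the triangle inequality give
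$$\|A\|\le\|B\oplus A/B\|\le\|B\|+\|A/B\|.$$

**Lemma 2.3.2.** *Let $a>0$ with $\log|A|\le a$, let $z\ge0$, and put $\kappa=\max(0,1-z/a)^2$. Then*
$$\sum_{B\le A}|A:B|^{-z}\le|A|^3\,2^{\kappa\|A\|^2/4},$$
*the sum being over all submodules.*

*Proof.* We may treat one $\mathfrak p$ at a time. By Birkhoff's formula [Bi], which depends only on $q=q_{\mathfrak p}$, the number of submodules with invariants $\nu_i$ is
$$\prod_iq^{\nu_{i+1}(\lambda_i-\nu_i)}\binom{\lambda_i-\nu_{i+1}}{\nu_i-\nu_{i+1}}_q\le\prod_{\lambda_i>0}4q^{\nu_i(\lambda_i-\nu_i)}.$$
As $\lambda_i\le a$, we have $(\nu_i-z)(\lambda_i-\nu_i)\le\kappa\lambda_i^2/4$. Sum over the $\nu_i$ and use $4(\lambda_i+1)\le8^{\lambda_i}$. ∎

### 2.4. Crystallographic groups

A crystallographic group of dimension $n$ can be realized as a subgroup $\Gamma\le V\rtimes G$ mapping onto $G$. Here $V=\mathbb Q^n$, the *holonomy group* $G\le\mathrm{GL}(V)$ is finite, and $L=\Gamma\cap V$ is a $G$-lattice in $V$. Isomorphisms between such groups are induced by affine maps of $V$. We recall the standard criterion [DDP, DP].

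**Lemma 2.4.1.** *Let $\varphi\in\mathrm{Aut}(\Gamma)$ be induced by an affine map with linear part $D$. Then $R(\varphi)<\infty$ if and only if no $gD$ with $g\in G$ has eigenvalue $1$.*

*Proof.* The twisted $L$-orbits on the coset of $L$ above $g$ correspond to the elements of $L/(1-gD)L$. Each twisted $\Gamma$-orbit consists of at most $|G|$ twisted $L$-orbits. ∎

### 2.5. Finite linear groups

The following statements come from standard Clifford theory.

**Lemma 2.5.1.** *Let $Y$ be a finite group whose characteristic abelian subgroups are central. Suppose that $F^*(Y)$ has a faithful irreducible complex character of degree at most $d$, where $d\ge2$. Then $E(Y)$ has at most $\log d$ quasisimple factors, and $\log|Y:Z(Y)E(Y)|=O(\log^2d)$.*

*Proof.* Put $F=F(Y)$ and $Z=Z(Y)=Z(F)$. If $F$ had class $c\ge3$, then $\gamma_{c-1}(F)$ would be abelian and not central. So $F$ has class at most $2$.

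The given character is a product of faithful irreducible characters of $F$ and of the quasisimple factors. Hence $Z$ is cyclic, $|F:Z|\le d^2$, and there are at most $\log d$ factors. Their simple quotients have order $2^{O(d^3)}$ by Jordan's theorem [Is, Chapter 14]. Thus $\log|\mathrm{Out}(E(Y))|=O(\log^2d)$ by (F2).

At most $|\mathrm{Aut}(F/Z)|\,|\mathrm{Hom}(F/Z,Z)|=2^{O(\log^2d)}$ automorphisms of $F$ are trivial on $Z$. The claim follows from $C_Y(F^*(Y))=Z$. ∎

**Corollary 2.5.2.** *Let $d\ge2$.*

(a) *A finite irreducible group $X\le\mathrm{GL}_d(\mathbb C)$ has a reducible normal subgroup $R$ with $\ell(X:R)=O(\log^2d)$.*

(b) *Let $U$ be a faithful $\mathbb QX$-module with constituents of dimension at most $d$, which is homogeneous for every characteristic subgroup of $X$. Then $E(X)$ has at most $\log d$ quasisimple factors, its center is cyclic of order at most $2d^2$, and $\log|X:E(X)|=O(\log^2d)$. In particular, $\ell(X)=O(\log^2d)$.*

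*Proof.* (a) If $X$ is imprimitive, it permutes some system of imprimitivity primitively. Take the kernel and use (F3). Otherwise take $R=Z(X)$ and use Lemma 2.5.1.

(b) A characteristic abelian subgroup $A$ is cyclic with $|\mathrm{Aut}(A)|\le d$, so $|A|\le2d^2$. Choose $A$ maximal. Then $Y=C_X(A)$ has index at most $d$ and center $A$, and it satisfies the hypotheses of Lemma 2.5.1. ∎

**Lemma 2.5.3.** *There is a set $\mathcal W$ of $2^{O(n\log^2n)}$ finite subgroups of $\mathrm{GL}_n(\mathbb Q)$ such that every finite subgroup is conjugate into a member of $\mathcal W$.*

*Proof.* Take the direct products of groups $X\wr S_b$, with $X\le\mathrm{GL}_d(\mathbb Q)$ finite, irreducible and primitive. It suffices to show that there are $2^{O(d\log^2d)}$ conjugacy classes of such $X$ for $d\ge2$. As $X$ has at most $\mu(d)$ irreducible representations, we may count isomorphism types instead.

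Apply Corollary 2.5.2(b), and put $Z=Z(E(X))$, $T=E(X)/Z$ and $Q=X/E(X)$. There are at most $(2\mu(d))^{\log d}$ choices for $T$. The group $X$ is then determined by $Q$, $Z$, homomorphisms from $Q$ to $\mathrm{Out}(T)$ and $\mathrm{Aut}(Z)$, and a class in $H^2(X/Z,Z)$. As $T$ is perfect,
$$|H^2(X/Z,Z)|\le|H^2(Q,Z)|\,|H^2(T,Z)|\le|Z|^{\log^2|Q|+2\log d}.$$
Here we use (F2) and the fact that each Sylow subgroup of $Q$ has a presentation with at most $\log^2|Q|$ relators. By (F4), these further data have $2^{(\log d)^{O(1)}}$ values. ∎

## 3. Subgroups of finite groups

In this section $P$ is a group of order at most $2^m$, and $C=m^{1/5}$. We show that each subgroup of $P$ is close to a subgroup of one of a limited number of abelian sections.

### 3.1. Three lemmas

**Lemma 3.1.1.** *Every $K\le P$ has a subgroup $N$ with $O(m^{4/5})$ generators such that all irreducible constituents of $\mathrm{Ind}_N^K(1)$ have degree at most $2^C$.*

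*Proof.* Put $t=\lceil10m/C\rceil$ and generate $N$ by $4t$ independent random elements. Fix an irreducible unitary representation of degree $d>2^C$. Let $U$ be the fixed space of the elements chosen so far, $\pi$ the projection onto $U$, and $\delta=\dim U/d$. Let $\delta'$ be the value of $\delta$ after choosing the next element $g$.

If $\delta'>3\delta/4$, then $|\operatorname{tr}(\pi g)|>\frac12\dim U$. By Schur orthogonality the mean of $|\operatorname{tr}(\pi g)|^2$ is $\delta$, so this event has probability at most $4/d$. It occurs more than $t$ times in the first $2t$ steps with probability at most $2^{2t}(4/d)^t\le2^{-2m}$. Otherwise $\delta\le(3/4)^t$ after these steps.

We also have $d\delta'\le\operatorname{tr}(\pi g\pi g^{-1})$, so the mean of $\delta'$ is at most $\delta^2$. In each remaining step, the event $\delta'>\delta^{3/2}$ thus has probability at most $(3/4)^{t/2}$. It occurs more than $t$ times with probability at most $2^{2t}(3/4)^{t^2/2}\le2^{-2m}$. Otherwise we end with $\delta\le(3/4)^{(3/2)^t}<2^{-m}$, that is, with $U=0$.

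Since $K$ has at most $2^m$ irreducible representations, some choice works for all of them. ∎

The next proof adapts the argument of Isaacs and Passman for groups with bounded character degrees; cf. [Is, Chapter 12].

**Lemma 3.1.2.** *With $N$ as above, $K$ has a subnormal subgroup $K_1$ with $K_1'\le N$ and $\ell(K:K_1)=O(C^4)$.*

*Proof.* Call an irreducible character of $X\le K$ *spherical* if its module has a non-zero vector fixed by $N\cap X$. Let $b(X)$ be the largest degree of such a character. A product of two spherical characters has a spherical constituent. If $R\trianglelefteq X$, each spherical character of $X$ lies over one of $R$, and each one of $R$ lies under one of $X$. In particular $b(R)\le b(X)$.

We have $b(K)\le2^C$, and $b(X)=1$ implies $X'\le N$. So it suffices, given $1<b=b(X)\le2^C$, to find a subnormal $R_1$ with $\ell(X:R_1)=O(C^3)$ and $b(R_1)\le b/2$.

Start with a non-linear spherical character and apply Corollary 2.5.2(a) repeatedly, passing to a spherical constituent each time. The degree is at least halved in each step. We obtain $R\trianglelefteq Y$, both subnormal in $X$, with $\ell(X:R)=O(C^3)$, and a non-linear spherical character $\chi$ of $Y$ whose restriction $\chi_R$ is a sum of linear characters. If $\chi_R$ has distinct constituents $\lambda,\lambda'$, let $\nu$ be a power of $\lambda/\lambda'$ of prime order and put $R_1=\ker\nu$. Otherwise put $R_1=R$.

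Let $\rho$ be a spherical character of $R$ with $\rho(1)>b/2$. A spherical character $\psi$ of $Y$ over $\rho$ is an extension of $\rho$, by Clifford's theorem. Let $\tau$ be a spherical constituent of $\chi\psi$. For the same reason, $\tau_R=\lambda_0\rho$ for a linear character $\lambda_0$.

Now $\chi$ is a constituent of $\tau\bar\psi$, and a linear character $\lambda$ occurs in $(\tau\bar\psi)_R$ with multiplicity $\langle\lambda_0\rho,\lambda\rho\rangle\le1$. Hence $\chi_R$ is multiplicity free, so that $\nu$ is defined, and $\nu\rho=\rho$. Thus $\rho_{R_1}$ is reducible, with constituents of degree at most $b/2$. This proves $b(R_1)\le b/2$. ∎

The third lemma is related to B. H. Neumann's theorem on bounded conjugacy classes and its relative version in [DS].

**Lemma 3.1.3.** *Let $K$ be an abelian subgroup of a finite group $M_0$, and suppose that each element of $K$ has at most $2^C$ conjugates. Then there are $s\le4C$ pairs $x_j\in K$, $g_j\in M_0$ with the following property. Let $M_s$ be the centralizer of all $x_j$ and $x_j^{g_j}$, and let $D_s$ be generated by the elements $d_j=x_j^{-1}x_j^{g_j}$. Then $D_s$ is abelian and $[K\cap M_s,M_s]\le D_s$.*

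*Proof.* Define $M_j$ and $D_j$ from the first $j$ pairs. As long as possible, choose $x_j\in K\cap M_{j-1}$ and $g_j\in M_{j-1}$ with $d_j\notin D_{j-1}$. Since $d_j\in M_{j-1}$ centralizes $D_{j-1}$, each $D_j$ is abelian.

Suppose that $s$ steps are made. We show by downward induction that the $M_j$-class of some $y\in K\cap M_j$ meets at least $(5/4)^{s-j}$ cosets of $D_j$. For $j=0$ this gives $s\le4C$.

Take such a $y$ for some $j\ge1$, write $x,g,d$ for $x_j,g_j,d_j$, and compute in $M_{j-1}D_{j-1}/D_{j-1}$. The $M_j$-class $O$ of $y$ meets $c\ge(5/4)^{s-j}$ cosets of $\langle d\rangle$. Let $O_1$ and $xO_2$ be the $M_{j-1}$-classes of $y$ and $xy$. Then
$$O\cup O^g\subseteq O_1,\qquad O\cup dO^g\subseteq O_2.$$
Suppose that both classes have fewer than $5c/4$ elements. Then $|O_i\setminus O|<c/4$, so more than $c/2$ elements $w\in O^g$ satisfy $w,dw\in O$. Each of them lies in a coset of $\langle d\rangle$ containing at least two elements of $O$. Hence $|O|>c+c/4$, a contradiction. Thus $y$ or $xy$ serves for $j-1$. ∎

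### 3.2. Passing to abelian sections

**Proposition 3.2.1.** *There is a set $\mathcal M$ of $2^{O(m^{9/5})}$ subgroups of $P$ such that every $K\le P$ has a subnormal subgroup $K_0$, contained in some $M\in\mathcal M$, with the following properties.*

(a) *$\ell(K:K_0)=O(m^{4/5})$.*

(b) *$K_0\trianglelefteq K_0M'$, and the quotient is abelian with at most $4C$ generators.*

(c) *$K_0\cap M'$ lies in a subgroup of $K$ with $O(m^{4/5})$ generators.*

*Proof.* Take $N$ and $K_1$ from Lemmas 3.1.1 and 3.1.2. Enlarge $N$ by two generators for each factor of a composition series from $K$ to $K_1$. Then $N_1=N\cap K_1$ is subnormal in $N$, with $\ell(N:N_1)=\ell(K:K_1)$. So there are $|P|^{O(m^{4/5})}$ possibilities for $N_1$.

The group $\bar K=K_1/N_1$ is an abelian subgroup of $N_P(N_1)/N_1$. Whenever an element of $\bar K$ has more than $2^C$ conjugates, replace the ambient group by its centralizer. After at most $m/C$ steps we reach a group $M_0$ to which Lemma 3.1.3 applies. Let $K_0$ and $M$ be the preimages of
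$$\bar K\cap M_s\qquad\text{and}\qquad\{x\in M_s\mid[x,M_s]\le D_s\}.$$
Then $K_0\le M$, and $M$ is determined by $N_1$ and $O(m^{4/5})$ elements of $P$.

Part (a) follows from $|M_0:M_s|\le2^{8C^2}$. The group $M'N_1/N_1$ is central in $M/N_1$ and lies in $D_s$. As all subgroups of $D_s$ have at most $4C$ generators, and $N_1\le N$, we obtain (b) and (c). ∎

## 4. Integral representations

Here we bound coinvariants, cohomology groups and numbers of lattices, uniformly in the finite group that acts.

### 4.1. Coinvariants

In this subsection $G\le\mathrm{GL}(V)$ is finite, $n=\dim V$ is arbitrary, and $L$ is a $G$-lattice in $V$. Call $a\in\mathrm{End}(V)$ *accretive* if $\langle av,v\rangle>0$ whenever $av\ne0$. Examples are $1-g$ for $g\in G$, and $b^*b$ for any $b\in\mathrm{End}(V)$.

**Lemma 4.1.1.** *Let $a_1,\dots,a_r$ be accretive, of operator norm at most $\beta$, with no common kernel. For every lattice $\Lambda$ in $V$, the sum $\sum a_j\Lambda$ is a lattice of covolume at most $\beta^n\operatorname{covol}\Lambda$.*

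*Proof.* We claim that the polynomial $\det(\sum t_ja_j)$ has a non-zero coefficient of absolute value at most $\beta^n$. Put $U=\ker a_1$, with orthogonal projection $\pi$. Accretivity gives $\ker a_1^*\subseteq U$, so these spaces are equal and $a_1$ restricts to an automorphism of $U^\perp$. The coefficient of $t_1^{\,n-\dim U}$ is
$$\det(a_1|_{U^\perp})\,\det\Bigl(\sum_{j>1}t_j\,\pi a_j|_U\Bigr).$$
The maps $\pi a_j|_U$ are accretive of norm at most $\beta$, with kernels $U\cap\ker a_j$. The claim follows by induction on $r$.

Expanding the determinant on a basis of $\Lambda$ shows that $\sum a_j\Lambda$ has full rank, and that every coefficient is an integer multiple of $\operatorname{covol}(\sum a_j\Lambda)/\operatorname{covol}\Lambda$. ∎

**Corollary 4.1.2.** (a) *If $V^G=0$ and $U\le G$, then $|L_G|\le2^{\dim V^U}|(L/L^U)_U|$. In particular, $|L_G|\le2^n$.*

(b) *In all cases, $|H^1(G,L)|\le2^n$.*

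*Proof.* (a) Let $\pi$ be the projection onto $V^U$. Put $L_1=L\cap\ker\pi$, $L_2=(1-\pi)L\cong L/L^U$ and $I=\sum_{g\in G}(1-g)L$. Then $I\cap L_1$ contains $\sum_{u\in U}(1-u)L_2$, so
$$|L_1:I\cap L_1|\le|(L_2)_U|/|L_2:L_1|.$$
Lemma 4.1.1, applied to $L^U$ and the maps $\pi(1-g)$ on $V^U$, gives $|\pi L:\pi I|\le2^{\dim V^U}|\pi L:L^U|$. Multiply these bounds and use $|\pi L:L^U|=|L:L^U\oplus L_1|=|L_2:L_1|$.

(b) The group $H^1(G,L)$ embeds in $H^1(G,L/L^G)$. Apply (a) to the dual of $L/L^G$. ∎

For related bounds on abelianizations of crystallographic groups see [ADPP].

**Lemma 4.1.3.** *Let $X\le G$, and let $v$ be the number of one-dimensional components of the $G$-module $V$.*

(a) *If $V^G=0$, then $|X^{ab}|\,|L_G|\le4^n$.*

(b) *In all cases, $r_2(X^{ab})+r_2(L_G)\le(3n+v)/2$.*

*Proof.* (a) A minimal supplement $U$ of $X'$ in $X$ is nilpotent, and $|X^{ab}|\le|U^{ab}|$. By Corollary 4.1.2(a) we may replace $G$ by $U$ and $V$ by $V/V^U$.

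Let $\alpha(U)$ be the largest order of an abelian section of $U$. We prove $\alpha(U)|L_U|\le4^n$. Both factors are submultiplicative along a composition series of $V$, so we may assume $U\neq1$ irreducible. If $U$ is a $p$-group, each factor is at most $2^n$.

Otherwise $U$ has central elements of two different prime orders. They have no fixed vectors, so both primes annihilate $L_U$, and $L_U=0$. For odd $p$ dividing $|U|$, let $n_p\ge2$ be the dimension of a constituent of the Sylow $p$-subgroup. These constituents are faithful, have Schur index one [Is, Corollary 10.14], and have linearly disjoint character fields. Hence $\prod n_p\le n$, and so $\sum n_p\le n$. Now (F1) gives $\alpha(U)\le2^n3^{n/2}\le4^n$.

(b) We first show that $r_2(L_G)\le n/2$ if $V$ is irreducible and $n\ge2$.

Suppose that $G$ is a $2$-group. Its center is cyclic, and it has a normal subgroup $\langle-1,y\rangle$ of order $4$. If $y^2=-1$, then $|L_G|\le\det(1-y)=2^{n/2}$. Otherwise $y$ is conjugate to $-y$. The intersections $L_\pm$ of $L$ with the eigenspaces of $y$ then have the same image in $L_G$. Put $\pi=(1+y)/2$. As $2\pi L$ maps to zero in $L_G$,
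$$|L_G|\le|L:L_+\oplus L_-|\,|L_+:2\pi L|=|\pi L:2\pi L|=2^{n/2}.$$

For general $G$, it therefore suffices to find a $2$-subgroup without one-dimensional constituents. It also suffices to find a subgroup $Y$ of odd order with $\dim V^Y\le n/2$, since $r_2(L_Y)=\dim V^Y$. Put $Z=O_2(G)$. There are three cases.

- If $V$ has several $Z$-components, choose by (F3) an element $g$ of prime power order fixing none of them. Use $\langle g\rangle$ if this order is odd, and $Z\langle g\rangle$ otherwise.
- If $V$ is $Z$-homogeneous and $Z\not\le\{\pm1\}$, use $Z$.
- If $Z\le\{\pm1\}$, then $F^*(G)\neq Z$. A non-trivial $O_p(G)$ with $p$ odd has no fixed vectors. If there is none, then $E(G)\ne1$. By (F2), $E(G)$ is generated by two subgroups of odd order, and their fixed spaces intersect in $V^{E(G)}=0$.

Now let $V$ be arbitrary. The group $G$ is faithful on the sum of one constituent from each component, so $r_2(X^{ab})$ is at most the dimension of this sum, by (F1). Also, $r_2(L_G)$ is subadditive along a composition series. A component consisting of $b$ constituents of dimension $d$ thus contributes at most $d+bd/2$ if $d\ge2$, and at most $1+b$ if $d=1$. This is at most $3bd/2$ unless $b=d=1$. ∎

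**Corollary 4.1.4.** *Let $\Gamma\le V\rtimes G$ be crystallographic with holonomy group $G$, and let $R\trianglelefteq\Gamma$ have finite index. Let $A$ be a quotient of $R/[R,\Gamma]$ of exponent dividing $e$. Then*
$$\log|A|\le2n+\dim V^G\cdot\log e,\qquad r_2(A)\le(3n+v)/2.$$

*Proof.* Let $L=R\cap V$ and let $X$ be the image of $R$ in $G$. The image of $L$ in $A$ is a quotient of $L_G$, and the cokernel is a quotient of $X^{ab}$. Apply Lemma 4.1.3(a) to $L/L^G$ and Lemma 4.1.3(b) to $L$. ∎

### 4.2. Cohomology

**Lemma 4.2.1.** *Let $G\le\mathrm{GL}_n(\mathbb Q)$ be finite, $H\trianglelefteq G$, and let $L$ be a $G$-lattice of rank at most $n$. The kernel of restriction $H^2(G,L)\to H^2(H,L)$, which is isomorphic to $H^1(G/H,(\mathbb QL/L)^H)$, has order at most $n^{O(n\,\ell(G:H))}$.*

*Proof.* Put $T=\mathbb RL/L$, so that $H^2(G,L)=H^1(G,T)$. The classes in question are represented by cocycles inflated from $G/H$. By (F1) and (F2), the group $G/H$ has a set of at most $7\ell(G:H)$ generators with diameter at most some $\lambda=n^{O(1)}$.

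Cover $T$ by $n^{O(n)}$ balls of radius $1/(4\lambda)$ for the Voronoi norm. Suppose that two cocycles take each generator into the same ball. Then all values of their difference lie within distance $1/2$ of zero. Lift these values to vectors of norm at most $1/2$. The cocycle identity holds up to lattice vectors of norm at most $3/2$, hence exactly. As $H^1(G,\mathbb RL)=0$, the two cocycles are cohomologous. ∎

**Lemma 4.2.2.** *Given $k$ and $n$, there is an integer $e_0$ with $\log e_0\le(k\log n)^{O(1)}$ and the following property. Let $X$ be a finite rational linear group whose constituents have dimension at most $k$, and let $L$ be any $X$-lattice of rank at most $n^2$. Then $e_0$ is a multiple of the exponents of $X$, $H^1(X,L)$ and $H^2(X,L)$.*

*Proof.* The group $X$ embeds in a direct product of groups of order dividing $\mu(k)$. This bounds its exponent. For the cohomology we may pass to a Sylow $p$-subgroup, where $p\le k+1$. It has a normal series of length at most $\log\mu(k)$ with elementary abelian factors.

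Consider a normal subgroup $B$ of a group $A$ acting on $L$. Suppose that $c$ annihilates $H^i(B,L)$ and $c'$ annihilates $H^i(A/B,L^B)$ for $i=1,2$. The Hochschild–Serre spectral sequence shows that $c^2c'$ annihilates $H^i(A,L)$ for $i=1,2$.

If $A$ is elementary abelian, Lemma 2.3.1 provides $B$ of order at most $p^{1+2\log n}$ with $L^B=L^A$. We can then take $c=|B|$ and $c'=p$. Now apply the same observation along the normal series, and multiply over all $p$. ∎

### 4.3. Counting lattices

In this subsection $X\le\mathrm{GL}(V)$ is finite and $d=\dim V\le n$. The first proof is in the spirit of the $p$-adic determinant method [HB].

**Lemma 4.3.1.** *Consider the $X$-lattices $N$ in $V$ with module generators $v_1,\dots,v_t$ such that any $d$ of the vectors $gv_i$ have determinant at most $n^{3n}$ in absolute value, relative to a basis of $N$. These lattices form $2^{O(tn\log^2n)}$ isomorphism classes.*

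*Proof.* Dualizing the surjection $(\mathbb ZX)^t\to N$ identifies $N^*$ with a pure submodule $U$ of $F=(\mathbb ZX)^t$. Its Plücker coordinates are the given determinants. We count these $U$.

Choose a prime $q$ with $n+1<q\le2n+2$, and denote reduction modulo $q$ by a bar. The algebra $\mathbb F_qX$ is semisimple, and for any finite module $Z$ we have $|\mathrm{Hom}_X(\bar F,Z)|=|\mathrm{Hom}_X(Z,\bar F)|=|Z|^t$. The isomorphism type of $\bar U$ is determined by $V$. So $\bar U$ has at most $q^{tn}$ values.

Suppose that $U_1\equiv U_2$ modulo $q^j$, with $j\ge1$. Choose $d$ coordinates whose Plücker coordinate is prime to $q$. Over $\mathbb Z_{(q)}$, the $U_i$ are then graphs of matrices $Y_1\equiv Y_2\pmod{q^j}$. Up to sign, the minors of $Y_i$ are Plücker coordinates divided by the chosen one.

An $r\times r$ minor of $Y_2-Y_1$ is a signed sum of at most $4^n$ products of a minor of $Y_1$ and a minor of $Y_2$. Its numerator is thus at most $\Theta=4^nn^{6n}$ in absolute value, and is divisible by $q^{jr}$. Hence
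$$\operatorname{rank}(Y_2-Y_1)\le r_j:=\frac{\log\Theta}{j\log q}.$$

Given $U_1$, the reduction of $U_2$ modulo $q^{j+1}$ is determined by that of $q^{-j}(Y_2-Y_1)$ modulo $q$. This is the $X$-homomorphism $\bar U_1\to\bar F/\bar U_1$ sending $u$ to $w$ whenever $u+q^jw\in U_2$. Its image has dimension at most $r_j$ and is a quotient of $\bar U_1$, so it has at most $(n+1)^{r_j}$ possible isomorphism types. Therefore there are at most $q^{3tr_j}=\Theta^{3t/j}$ such homomorphisms.

If $j>\log\Theta$, then $U_1=U_2$. Multiplying over $j\le\log\Theta$ gives the result. ∎

**Proposition 4.3.2.** *Suppose that each constituent of $V$ has multiplicity at most $\sqrt n$. There is a set $\mathcal N$ of $2^{O(n^2/\log n)}$ $X$-lattices in $V$ such that every $X$-lattice in $V$ is isomorphic to a lattice $L$ with $eL\subseteq N\subseteq L$, where $N\in\mathcal N$ and $e$ is a positive integer with $\log e\le2\log^4n$.*

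*Proof.* Take an $X$-lattice $L$ with its Voronoi norm. Comparing the volume of a cross-polytope with that of a ball, we see that $d$ vectors of norm at most $2\beta$ have determinant at most $d!\,\beta^d$ relative to $L$. In particular, $L$ is generated by at most $d+\log d!\le n^2$ vectors of norm $2$.

A subset sum of these generators has norm at most $2n^2$. A random subset sum lies outside any given proper subgroup of $L$ with probability at least $1/2$. Starting from $N=0$, we adjoin subset sums as module generators.

Some subset sum has non-zero image in at least half of any prescribed set of components of $V/\mathbb QN$. So $1+\log n$ steps suffice to lower all non-zero multiplicities in this quotient. After $O(\sqrt n\log n)$ steps, $N$ has full rank, and its index in $L$ is at most $n!\,n^{2n}\le n^{3n}$.

Continue as long as some subset sum has order greater than $2^{\log^4n}$ modulo $N$. This takes $O(n/\log^3n)$ steps. Let $e$ be the exponent of $L/N$ at the end. For each prime $p$, the order of a random subset sum is divisible by the $p$-part of $e$ with probability at least $1/2$. Taking the mean of the logarithm gives $\frac12\log e\le\log^4n$.

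Finally, Lemma 4.3.1 applies to $N$ with $t=O(n/\log^3n)$. ∎

**Lemma 4.3.3.** *Let $Y$ be a $\mathbb ZX$-module of order at most $2^m$, and let $C\ge1$. There is a left ideal $J$ of index at most $2^{C^2}$ in $\mathbb ZX$ such that $JY$ lies in a submodule with at most $m/C+C$ generators.*

*Proof.* After factoring out at most $m/C$ cyclic submodules, we may assume that all cyclic submodules have order at most $2^C$. Put $J_0=\mathbb ZX$ and $Y_0=0$. As long as possible, choose $y_j$ with $J_{j-1}y_j\not\subseteq Y_{j-1}$, and put
$$J_j=J_{j-1}\cap\mathrm{Ann}(y_j),\qquad Y_j=Y_{j-1}+\mathbb ZXy_j.$$
It suffices to show that the number $s$ of steps is at most $C$.

We prove by downward induction that, for some $y$, the image of $J_jy$ in $Y/Y_j$ has order $c\ge2^{s-j}$. Given such a $y$, compute modulo $Y_{j-1}$. Both $J_{j-1}y$ and $J_{j-1}(y+y_j)$ contain $J_jy$, so their orders are multiples of $c$. If both have order $c$, then both equal $J_jy$, and $J_jy\cap Y_j=0$. This gives $J_{j-1}y_j=0$, a contradiction. For $j=0$ we obtain $2^s\le2^C$. ∎

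**Proposition 4.3.4.** *The $X$-lattices in $V$ form at most $2^{d^2/2+O(d)}$ isomorphism classes.*

*Proof.* For lattices of ranks $d_1$ and $d_2$, the group $\mathrm{Ext}^1_{\mathbb ZX}(L_1,L_2)=H^1(X,\mathrm{Hom}(L_1,L_2))$ has order at most $2^{d_1d_2}$ by Corollary 4.1.2(b). Using a composition series of $V$, we may thus assume that $V$ is irreducible. By the Jordan–Zassenhaus theorem we may assume that $d=n$ is large. We prove the bound $2^{n^2/4+o(n^2)}$.

By Proposition 4.3.2, we may fix $N$ and $e$ with $N\subseteq L\subseteq e^{-1}N$. Apply Lemma 4.3.3 to $L/N$ with $m=2n\log^4n$ and $C=\log^9n$. We obtain $J$ and an $X$-lattice $N_1$ with $JL\subseteq N_1\subseteq L$. There are at most $2^{m(m/C+C)}=2^{o(n^2)}$ choices for $N_1$.

Put $r=\lfloor C^2\rfloor+1\le n$, and choose $r$ elements of $X$ which are linearly independent in $\mathrm{End}(V)$. Two of their subset sums agree modulo $J$. Their difference $a$ is non-zero on $V$, has norm at most $r$, and has at most $3^r$ possible values.

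The maps $ag$, for $g\in X$, have no common kernel. Hence
$$\Lambda=\{v\in V\mid agv\in N_1\text{ for all }g\in X\}$$
is a lattice containing $L$. The accretive maps $(ag)^*(ag)$ send $\Lambda$ into $N_1$. By Lemma 4.1.1,
$$\log|\Lambda:N_1|\le2n\log r=O(n\log\log n).$$

Apply Lemma 4.3.3 again, now to $L/N_1\le\Lambda/N_1$ with $C=(\log n)^{1/3}$. We obtain an $X$-lattice $N_2\subseteq L$, with $2^{o(n^2)}$ possible values, such that $L/N_2$ is annihilated by a left ideal of index less than $n\le|X|$. Two elements of $X$ thus act alike on $L/N_2$, so the kernel $Z$ of this action is non-trivial.

By irreducibility $V^Z=0$. Hence $L/N_2$ is a subgroup of $(V/N_2)^Z$, a group of order at most $2^n$. We may replace $Z$ by the normal closure of one of its non-trivial elements, which leaves at most $\mu(n)$ choices. Lemma 2.3.2 with $z=0$ finishes the proof. ∎

## 5. The reduction to finite groups

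From now on $V=\mathbb Q^n$ and $k=\lceil\log^{10}n\rceil$. We say that there are *few* choices for an object if their number is $2^{o(n^2)}$. An integer is *moderate* if its logarithm is $(\log n)^{O(1)}$. The integer $e_0$ of Lemma 4.2.2 is moderate.

### 5.1. A normal subgroup of the holonomy group

Write $\mathcal A(H)$ for the linear span in $\mathrm{End}(V)$ of a finite group $H\le\mathrm{GL}(V)$. The second half of the following proof is a measuring argument in the manner of [CD].

**Proposition 5.1.1.** *Let $G\le\mathrm{GL}(V)$ be finite and $\Sigma=N_{\mathrm{GL}(V)}(G)$. There is $H\le G$, normal in $\Sigma$, with the following properties.*

(a) *The constituents of $H$ have dimension at most $k$, and $\ell(G:H)=O(n/\log^7n)$.*

(b) *For every subnormal subgroup $Y$ of $H$, both $\dim V^Y-\dim V^H$ and $\dim C_{\mathcal A(H)}(Y)-\dim Z(\mathcal A(H))$ are at most $k^2\ell(H:Y)$.*

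*Proof.* Let $X\le G$ be normal in $\Sigma$. Let $U$ be an $X$-component whose constituents have dimension greater than $k$, and let $\Sigma_U$ be its stabilizer. We find $X_U\le X$, normal in $\Sigma_U$ and with $\ell(X:X_U)=O(\log^2n)$, whose constituents on $U$ have at most half that dimension.

If $U$ is homogeneous for all characteristic subgroups of the image of $X$ in $\mathrm{GL}(U)$, take the kernel on $U$ and use Corollary 2.5.2(b). Otherwise $\Sigma_U$ permutes the components of a non-homogeneous characteristic subgroup, and $X$ is transitive on them. Group them into $b\ge2$ blocks permuted primitively by $\Sigma_U$, and let $X_U$ be the kernel of $X$ on the blocks. Each $X$-constituent of $U$ splits under $X_U$ into $b$ summands of equal dimension, and (F3) bounds $\ell(X:X_U)$.

Make these choices $\Sigma$-equivariantly and intersect the at most $n/k$ groups $X_U$. Starting with $X=G$ and repeating at most $\log n$ times, we reach a normal subgroup $G_1$ of $\Sigma$ satisfying (a).

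Let $T=V\oplus\mathcal A(G_1)$, with the conjugation action on the second summand. Then $\dim T\le2nk$. For subnormal $Y\le G_1$ put
$$\phi(Y)=\dim T^Y+k^2\ell(Y).$$
Intersections and joins of subnormal subgroups are subnormal. We have $T^{Y\cap Z}\supseteq T^Y+T^Z$ and $\ell(Y:Y\cap Z)\le\ell(\langle Y,Z\rangle:Z)$. Therefore
$$\phi(Y\cap Z)+\phi(\langle Y,Z\rangle)\ge\phi(Y)+\phi(Z).$$
So the subgroups maximizing $\phi$ are closed under intersection. The least one, $H$, is normal in $\Sigma$.

From $\phi(H)\ge\phi(G_1)$ we get $\ell(G_1:H)\le2n/k$, and hence (a). From $\phi(H)\ge\phi(Y)$ we get (b), since $V$ and $\mathcal A(H)$ are direct summands of the $H$-module $T$. ∎

### 5.2. Frames

Let $\Gamma\le V\rtimes G$ be crystallographic, with an automorphism of finite Reidemeister number. By conjugating we may assume $G\le W$ for some $W\in\mathcal W$. Choose $H$ as in Proposition 5.1.1, and put
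$$\mathcal A=\mathcal A(H),\qquad V_0=V^H,\qquad V_1=[V,H],\qquad z=\dim V_0.$$
Let $\Delta\le V_1\rtimes H$ be the projection of the preimage of $H$ in $\Gamma$, and let $L_1=\Delta\cap V_1$.

We attach to $\Gamma$ three pieces of data, together called its *frame*. Along the way we conjugate $\Gamma$ further, without changing $G$.

**(1) Generators.** Record $W$ and at most $2\ell(G:H)$ elements $g_i\in W$ generating $G$ modulo $H$. Apply Lemma 2.3.1 to the direct sum of $\mathrm{End}(V)$ and the regular modules of the groups induced by $H$ on its components. This gives $O(k\log k)$ elements, which we also record. They generate a subgroup $H_0\le H$ with the same commutant as $H$, inducing the same group as $H$ on each constituent.

There are few choices for these data. They determine $\mathcal A=\mathcal A(H_0)$, and hence $V_0$ and $V_1$.

The group $X=\langle H_0,g_1,g_2,\dots\rangle$ has the same commutant as $G$. Apply Proposition 5.1.1(b) to the kernel of $H$ on a constituent of $V_1$. It shows that each $H$-component of $V_1$ has dimension at most $k^2\log\mu(k)\le k^4$. Hence all multiplicities in the $X$-module $V_1$ are at most $\sqrt n$, and $\dim\mathrm{End}_H(V_1)\le nk^4$.

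**(2) A lattice.** Apply Proposition 4.3.2 to the action of $X$ on $V_1$. After conjugating $\Gamma$ by an element of $\mathrm{Aut}_X(V_1)=\mathrm{Aut}_G(V_1)$, we have $eL_1\subseteq N\subseteq L_1$, with $N\in\mathcal N$ and $e$ moderate. Record $N$ and $e$. Again there are few choices.

Let $U$ be an $H_0$-submodule of $V_1$. By Lemma 4.2.2, $e_0$ annihilates the class of $N$ as an extension of $N/(N\cap U)$ by $N\cap U$. So $U$ has an invariant complement $U'$ with $e_0N\subseteq(N\cap U)\oplus(N\cap U')$. Halving the composition length $h=\lceil\log n\rceil$ times, we obtain a decomposition $V_1=\bigoplus U_i$ into constituents with
$$e_0^hN\subseteq\bigoplus(N\cap U_i).$$
Fix one such decomposition for each value of the recorded data, and put
$$\Lambda=(ee_0^{h+1})^{-1}\bigoplus(N\cap U_i),\qquad f=ee_0^{h+2}.$$
Then $\Lambda$ is $H$-invariant, $e_0^{-1}L_1\subseteq\Lambda$, and $f\Lambda\subseteq e_0L_1$.

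As $e_0$ annihilates $H^2(H,L_1)$, we may conjugate by a translation to arrange $\Delta\le\Lambda\rtimes H$. As $e_0$ annihilates $(L_1)_H$, we have $f\Lambda\le\Delta'$.

Let $W_1$ consist of the elements of $W\cap\mathcal A$ which act on each constituent of $H_0$ as some element of $H_0$ does. This group contains $H$, acts trivially on $V_0$, and preserves $\Lambda$. Put
$$P=(\Lambda\rtimes W_1)/f\Lambda,\qquad K=\Delta/f\Lambda\le P.$$
The finite group $P$ is determined by the recorded data. Its exponent is moderate, and $\log|P|\le n(\log n)^{O(1)}$. Moreover, $K^{ab}=\Delta^{ab}$.

**(3) The automorphism.** Choose an affine map inducing an automorphism of $\Gamma$ with finite Reidemeister number. Its linear part $D$ normalizes $G$, hence $H$. So it projects to an affine map $\sigma=(v_1,D_1)$ of $V_1$ normalizing $\Delta$.

Record the conjugates under $D$ of the generators of $H_0$. They determine the action of $D$ on $\mathcal A$, and they confine $D_1$ to a subspace of $\mathrm{End}(V_1)$ of dimension at most $nk^4$. Since $D_1L_1=L_1$, we have $D_1\Lambda\subseteq f^{-1}\Lambda$. Record $D_1$ modulo $\mathrm{Hom}(\Lambda,f\Lambda)$, for which there are at most $f^{2nk^4}$ choices.

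For $(u,g)\in\Delta$ we have
$$\sigma(u,g)\sigma^{-1}=\bigl(D_1u+(1-\tilde g)v_1,\ \tilde g\bigr),\qquad\tilde g=DgD^{-1}.$$
Thus $(1-\tilde g)v_1\in f^{-1}\Lambda$ for all $\tilde g\in H$. Since $e_0$ annihilates $(V_1/f^{-1}\Lambda)^H$, it follows that $v_1\in(e_0f)^{-1}\Lambda$. Record $v_1$ modulo $f\Lambda$.

This completes the definition of the frame, and proves the following lemma.

**Lemma 5.2.1.** *There are few frames. The frame and an element $\gamma\in\Delta$ determine $\sigma\gamma\sigma^{-1}$ modulo $f\Lambda$.* ∎

**Lemma 5.2.2.** *A given frame and a given $K\le P$ arise from at most $2^{z^2/2+o(n^2)}|K^{ab}|^z$ isomorphism classes of groups $\Gamma$.*

*Proof.* These data determine $\Delta$, $L_1$, $H$ and $G$. Let $\tilde\Gamma$ be the image of $\Gamma$ in $V_1\rtimes G$. Up to conjugation by translations, it is given by a class in $H^2(G,L_1)$ whose restriction to $H$ is known. Lemma 4.2.1 leaves few choices.

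By Proposition 4.3.4, the lattice $L_0=\Gamma\cap V_0$ has at most $2^{z^2/2+O(n)}$ values up to $\mathrm{Aut}_G(V_0)$.

Given $\tilde\Gamma$ and $L_0$, the group $\Gamma$ is determined up to conjugacy by a class in $H^1(\tilde\Gamma,V_0/L_0)$. By inflation and restriction, this cohomology group has order at most
$$|H^1(G/H,V_0/L_0)|\cdot|\mathrm{Hom}(\Delta,V_0/L_0)|.$$
The first factor is $2^{o(n^2)}$ by Lemma 4.2.1. The second equals $|K^{ab}|^z$. ∎

## 6. The two counts

### 6.1. Groups with an automorphism of finite Reidemeister number

Fix a frame and keep the notation of Subsection 5.2. Let $\mathcal K$ be the set of subgroups $K\le P$ arising with this frame. Let $\mathcal X$ be the set of one-dimensional $H$-components of $V_1$. Write $V_1=V_2\oplus V_3$, where $V_2$ is the sum of these lines and $V_3$ is the sum of the other components. Put
$$x=\dim V_2,\qquad y=\dim V_3,\qquad\text{so that }x+y+z=n.$$
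As $W_1\subseteq\mathcal A$, it preserves all these components. Its action on the lines defines a homomorphism
$$\theta\colon P\to E=\{\pm1\}^{\mathcal X}.$$

The map $D$ permutes $\mathcal X$ in a way determined by the frame. This makes $E$ an $\mathbb F_2[\xi]$-module, and $\theta(K)$ is a submodule for every $K\in\mathcal K$.

**Lemma 6.1.1.** *Every cycle of $D$ on $\mathcal X$ has length at least $3$. Consequently, every submodule of $E$ has at most $x/3$ generators, and $\|E\|^2\le x^2/3$.*

*Proof.* As $D$ preserves a lattice, it has determinant $\pm1$ on each invariant subspace. Suppose that $D$ fixes a line in $\mathcal X$. Since $H$ acts non-trivially on that line, some $gD$ with $g\in H$ is the identity on it.

Suppose that $D$ interchanges two lines in $\mathcal X$. Their characters differ, so some $gD$ with $g\in H$ has determinant $-1$ on their sum. Its trace there is $0$, so it has eigenvalue $1$.

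Both cases contradict Lemma 2.4.1. The remaining assertions follow because $\mathbb F_2[\xi]$ is a principal ideal domain. ∎

Apply Proposition 3.2.1 to $P$, with $m=n(\log n)^{O(1)}$. For each $K\in\mathcal K$ choose $K_0$ and $M$ as in that proposition, and put
$$A=M^{ab},\qquad B=K_0M'/M',\qquad A_1=\ker(\theta\colon A\to E).$$
Put $\varepsilon=n^{9/10}$, so that $m^{4/5}(\log n)^{O(1)}=O(\varepsilon)$. There are few ways to choose $O(\varepsilon)$ elements of $P$.

**Lemma 6.1.2.** *We have $\log|A_1|\le x+2y+O(\varepsilon)$ and $\|A_1\|\le x+\sqrt{8/3}\,y+O(\varepsilon)$.*

*Proof.* The preimage $\hat M$ of $M$ in $\Lambda\rtimes W_1$ is a crystallographic group on $V_1$. Its holonomy group $G_M$ contains the image $Y$ of $K_0$ in $H$. Put $u=k^2\ell(H:Y)=O(k^2m^{4/5})$. By Proposition 5.1.1(b), $\dim V_1^{G_M}\le u$.

We claim that $V_3$ has at most $ku$ one-dimensional $G_M$-components. The projections onto these lines are pairwise orthogonal idempotents of rank one in $\mathcal A$, and they commute with $Y$. Each lies in a single simple factor of $\mathcal A$. None is central, as the lines do not belong to $\mathcal X$. By Proposition 5.1.1(b), at most $u$ simple factors contain a non-central element commuting with $Y$. Each factor contains at most $k$ pairwise orthogonal non-zero idempotents. This proves the claim.

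Let $R$ be the kernel of the affine action of $\hat M$ on $V_2$, and let $A_2\le A_1$ be its image in $A$. The group $A_1/A_2$ is a quotient of the coinvariants of a $G_M$-lattice in $V_2$, and it has moderate exponent. Corollary 4.1.2(a), applied modulo the invariants, gives
$$\log|A_1/A_2|\le x+O(\varepsilon).$$

Next, $R$ embeds as a normal subgroup of finite index in the projection of $\hat M$ to the affine group of $V_3$. By Corollary 4.1.4 and the claim, there is $y_1=y+O(\varepsilon)$ with
$$\log|A_2|\le2y_1,\qquad r:=r_2(A_2)\le\tfrac32y_1.$$
For odd $p$, the $p$-rank of $A_2$ is at most $2y_1/\log3\le\frac43y_1$. If also $r\le\frac43y_1$, then $\|A_2\|^2\le\frac43y_1\cdot2y_1$. Otherwise
$$\|A_2\|^2\le r^2+(2y_1-r)^2\le\tfrac52y_1^2.$$
In both cases $\|A_2\|^2\le\frac83y_1^2$. Now use $\|A_1\|\le\|A_2\|+\log|A_1/A_2|$. ∎

We now use the symmetry to recover $K$ from a smaller subgroup. Put $S=\theta(K)$ and $S_0=\theta(K_0)$. Since $\dim S/S_0=O(\varepsilon)$, there are few choices for $S_0$ once $S$ is given.

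Take at most $x/3$ module generators of $S$ and project them to $S_0$ along a vector space complement. The projections span a subspace $S_1\le S_0$ of dimension at most $x/3$. Together with the complement, it generates $S$ as a module. Fix such an $S_1$ for each pair $(S,S_0)$, and put
$$A^*=\{\alpha\in A\mid\theta(\alpha)\in S_1\},\qquad B^*=B\cap A^*.$$

**Lemma 6.1.3.** *Given $M$, $S$, $S_0$ and $B^*$, there are few possibilities for $K\in\mathcal K$. Each of them satisfies*
$$|K^{ab}|\le\frac{2^{O(\varepsilon)}\,|A_1|\,|E|}{|A^*:B^*|\,|E:S|}.$$

*Proof.* Put $K^*=K_0\cap\theta^{-1}(S_1)$. As $\theta$ is trivial on $M'$, we have $B^*=K^*M'/M'$ and $K^*=K_0\cap K^*M'$. By Proposition 3.2.1(b), $K^*$ is the common kernel of $O(m^{1/5})$ linear characters of $K^*M'$. So there are few choices for $K^*$.

The group $K^*$ contains $K_0\cap\ker\theta$. By Proposition 3.2.1(a), adjoining $O(\varepsilon)$ elements to $K^*$ gives a subgroup of $K$ which contains $K\cap\ker\theta$, and whose image generates $S$ as a module. From its preimage in $\Delta$ we recover $\Delta$ by repeatedly adjoining conjugates under $\sigma$. By Lemma 5.2.1, this process depends only on the frame. The first assertion follows.

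By Proposition 3.2.1(a) and (c), the group $K^{ab}$ becomes a quotient of $K_0/(K_0\cap M')\cong B$ after factoring out $O(m^{4/5})$ elements. Since its exponent is moderate, $|K^{ab}|\le2^{O(\varepsilon)}|B|$. Finally, $|B|=|B\cap A_1|\,|S_0|$, and $\theta(B^*)=S_1$ gives $|A^*:B^*|=|A_1:B\cap A_1|$. ∎

**Proposition 6.1.4.** *For every frame,*
$$2^{z^2/2}\sum_{K\in\mathcal K}|K^{ab}|^z\le2^{2n^2/3+o(n^2)}.$$

*Proof.* By Lemma 6.1.2, there is a number $a>2(x+y)$ with $a=2(x+y)+O(\varepsilon)$ which bounds $\log(|A_1|\,|E|)$ for all $M$ that occur. It then also bounds $\log|A^*|$ and $\log|E|$.

We have $\|A^*\|\le\|A_1\|+x/3$. So Lemmas 6.1.1 and 6.1.2 give
$$\|E\|^2+\|A^*\|^2\le\frac{x^2}3+\Bigl(\frac43x+\sqrt{\frac83}\,y\Bigr)^2+o(n^2)\le\frac83(x+y)^2+o(n^2)\le\frac23a^2+o(n^2).$$

There are few choices for $M$, and few for $S_0$ given $S$. By Lemma 6.1.3,
$$\sum_{K\in\mathcal K}|K^{ab}|^z\le2^{az+o(n^2)}\Bigl(\sum_{S}|E:S|^{-z}\Bigr)\max_{A^*}\sum_{B^*\le A^*}|A^*:B^*|^{-z}.$$
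Apply Lemma 2.3.2 to the $\mathbb F_2[\xi]$-module $E$ and to the abelian group $A^*$. Since $\kappa a^2\le(a-z)^2$, the logarithm of the quantity in the proposition is at most
$$\frac{z^2}2+az+\frac{(a-z)^2}6+o(n^2)=\frac{(a+2z)^2}6+o(n^2)=\frac23n^2+o(n^2).\qquad∎$$

### 6.2. Many flat manifolds

Our construction combines a triangular condition, as for real Bott manifolds [CMO], with a random choice.

Let $D_\infty=\mathbb Z\rtimes\{\pm1\}$, and map it onto $\mathbb F_2^2$ by $(u,(-1)^a)\mapsto(a,u\bmod2)$. For a subspace $Q\le(\mathbb F_2^2)^n$, let $\Gamma_Q$ be its preimage in $D_\infty^n$. This is a crystallographic group of dimension $n$. It is torsion free if each non-zero vector of $Q$ has a coordinate equal to $(0,1)$, since the corresponding group elements then translate that coordinate by an odd integer.

**Proposition 6.2.1.** *For large $n$, the torsion free groups $\Gamma_Q$ form at least $2^{0.7001n^2}$ isomorphism classes.*

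*Proof.* Put $j=\lfloor0.3n\rfloor$ and $r=j+\lfloor0.415(n-j)\rfloor$. Let $t_1,\dots,t_r$ be the coordinates on $\mathbb F_2^r$. We define $Q$ as the image of a linear map $\mathbb F_2^r\to(\mathbb F_2^2)^n$, given by pairs of linear forms $(a_i,b_i)$.

For $i\le j$ put $b_i=t_i$. Put $a_1=0$, and for $2\le i\le j$ choose
$$a_i\in t_{i-1}+\langle t_1,\dots,t_{i-2}\rangle.$$
There are $2^{(j-1)(j-2)/2}$ such choices. For $i>j$, choose $a_i$ and $b_i$ independently at random.

If the first non-zero coordinate of a vector is $t_i$ with $i\le j$, then $(a_i,b_i)$ takes the value $(0,1)$ on it. There are fewer than $2^{r-j}$ other non-zero vectors. The probability that on one of them no pair takes the value $(0,1)$ is at most $2^{r-j}(3/4)^{n-j}$. This tends to zero because $0.415<\log(4/3)$.

With probability tending to one, moreover, the forms $a_1,\dots,a_n$ are distinct, and $a_i,b_i$ are linearly independent for all $i\ge2$. Keep the maps with all these properties. They are injective, and they give torsion free groups.

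Two of these maps with the same image differ by an automorphism of $\mathbb F_2^r$ fixing $t_1,\dots,t_j$. So each $Q$ arises at most $2^{r(r-j)}$ times.

An isomorphism between two of the groups is affine. The coordinate lines carry distinct characters, of which only the first is trivial. Hence the isomorphism permutes the lines and fixes the first one. It matches the projections of the groups to the coordinates, which are $\mathbb Z$ for $i=1$ and $D_\infty$ otherwise. As $|\mathrm{Out}(D_\infty)|=2$, each isomorphism class contains at most $2^nn!$ of our groups.

The logarithm of the number of classes is thus at least
$$\frac{j^2}2+2r(n-j)-r(r-j)-O(n\log n)=(0.045+0.5905\cdot1.1095)\,n^2-O(n\log n).$$
The coefficient of $n^2$ exceeds $0.70015$. ∎

**Remark 6.2.2.** For even $n$, replace $D_\infty^n$ by $(\mathbb Z^2\rtimes\{\pm1\})^{n/2}$, which maps onto $(\mathbb F_2^3)^{n/2}$. Most subspaces of dimension $\lfloor3n/4\rfloor$ map onto every factor and give distinct characters on the $n/2$ planes. As above, their preimages form $2^{9n^2/16-o(n^2)}$ isomorphism classes. The matrix $\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$, acting on every plane, normalizes each of these groups. By Lemma 2.4.1 it has finite Reidemeister number. So the constant $2/3$ in Theorem 1.1.3(a) cannot be lowered below $9/16$.

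### 6.3. Summary

*Proof of Theorem 1.1.3.* Part (a) follows from Lemmas 5.2.1 and 5.2.2 and Proposition 6.1.4. Part (b) follows from Proposition 6.2.1. ∎

*Proof of Theorem 1.1.2.* If a closed flat manifold is not an $R_\infty$-manifold, its fundamental group is counted in Theorem 1.1.3(a). This group determines the manifold. The result follows from Theorem 1.1.3(b), since $0.7001-2/3>1/30$. ∎

*Proof of Corollary 1.1.4.* The first assertion follows from the same comparison. An Anosov diffeomorphism of a closed flat manifold induces an automorphism whose linear part $D$ has no eigenvalue of absolute value one [Ma]. As $D$ normalizes the finite group $G$, each $gD$ has a positive power in common with $D$. By Lemma 2.4.1 the Reidemeister number is finite, so Theorem 1.1.2 applies. ∎

## References

[ADPP] A. Adem, K. Dekimpe, N. Petrosyan, B. Putrycz, On generators of crystallographic groups and actions on flat orbifolds, *J. Group Theory* 15 (2012).

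[BKL] L. Babai, W. M. Kantor, A. Lubotzky, Small-diameter Cayley graphs for finite simple groups, *European J. Combin.* 10 (1989).

[BMS] J. Balogh, R. Morris, W. Samotij, Independent sets in hypergraphs, *J. Amer. Math. Soc.* 28 (2015).

[Bi] G. Birkhoff, Subgroups of abelian groups, *Proc. London Math. Soc.* (2) 38 (1935).

[Bu] P. Buser, A geometric proof of Bieberbach's theorems on crystallographic groups, *Enseign. Math.* 31 (1985).

[CD] A. Chermak, A. Delgado, A measuring argument for finite groups, *Proc. Amer. Math. Soc.* 107 (1989).

[CMO] S. Choi, M. Masuda, S. Oum, Real Bott manifolds and acyclic digraphs, *Trans. Amer. Math. Soc.* 369 (2017).

[CS] C. Cid, T. Schulz, Computation of five- and six-dimensional Bieberbach groups, *Experiment. Math.* 10 (2001).

[DDP] K. Dekimpe, B. De Rock, P. Penninckx, The $R_\infty$ property for infra-nilmanifolds, *Topol. Methods Nonlinear Anal.* 34 (2009).

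[DKT] K. Dekimpe, T. Kaiser, S. Tertooy, The Reidemeister spectra of low dimensional crystallographic groups, *J. Algebra* 533 (2019).

[DP] K. Dekimpe, P. Penninckx, The finiteness of the Reidemeister number of morphisms between almost-crystallographic groups, *J. Fixed Point Theory Appl.* 9 (2011).

[DS] E. Detomi, P. Shumyatsky, On the commuting probability for subgroups of a finite group, *Proc. Roy. Soc. Edinburgh Sect. A* 152 (2022).

[FKS] B. Fein, W. M. Kantor, M. Schacher, Relative Brauer groups II, *J. Reine Angew. Math.* 328 (1981).

[GPRV] S. P. Glasby, C. E. Praeger, K. Rosa, G. Verret, Bounding the composition length of primitive permutation groups and completely reducible linear groups, *J. London Math. Soc.* 98 (2018).

[HB] D. R. Heath-Brown, The density of rational points on curves and surfaces, *Ann. of Math.* 155 (2002).

[HL1] G. Hiss, R. Lutowski, The eigenvalue one property of finite groups, I, arXiv:2504.04978.

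[HL2] G. Hiss, R. Lutowski, The eigenvalue one property of finite groups, II, arXiv:2601.09622.

[Is] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.

[Ki] C. S. H. King, Generation of finite simple groups by an involution and an element of prime order, *J. Algebra* 478 (2017).

[KP] L. G. Kovács, C. E. Praeger, Finite permutation groups with large abelian quotients, *Pacific J. Math.* 136 (1989).

[LS] R. Lutowski, A. Szczepański, Holonomy groups of flat manifolds with the $R_\infty$ property, *Fund. Math.* 223 (2013).

[Ma] A. Manning, There are no new Anosov diffeomorphisms on tori, *Amer. J. Math.* 96 (1974).

[Py] L. Pyber, Enumerating finite groups of given order, *Ann. of Math.* 137 (1993).

[RT] C. M. Roney-Dougal, G. Tracey, Subgroups of symmetric groups: enumeration and asymptotic properties, arXiv:2503.05416.

[Sc] R. L. E. Schwarzenberger, *$N$-dimensional Crystallography*, Pitman, 1980.

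[Se] J.-P. Serre, Bounds for the orders of the finite subgroups of $G(k)$, in *Group Representation Theory*, EPFL Press, 2007.
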